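\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\def\R{\mathbb{R}}
\def\acl{\operatorname{acl}}
\def\Ch{\operatorname{Ch}}

\begin{document}

\title[On canonical bases and analyticity criteria]{On canonical bases and analyticity criteria for functional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Criteria are given for the solutions of a functional equation $f(x)=h\big(x,y,f(g_1(x,y)),\dots,f(g_n(x,y))\big)$ with analytic data to be analytic. J\'arai's formulation of the second part of Hilbert's fifth problem asks whether, under a rank condition on the $g_i$, this is so for every measurable solution. It is proved that every smooth solution is analytic, and that the problem has a positive answer for functions of one real variable. In several variables the answer is shown to be positive if the $g_i$ are affine, or if any two of them either have the same fibres or form a generating pair. The proofs adapt the chains of fibres and the canonical bases used by Moosa and Pillay in their internality criterion for stable theories.
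\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the automatic regularity of solutions of functional equations. The few notions we need are collected at the end of this introduction; the general theory can be found in~\cite{jarai05}. Throughout, ``analytic'' means real analytic, and all manifolds, submanifolds, submersions and vector fields are analytic.

In the second part of his fifth problem Hilbert asked to what extent differentiability assumptions can be dispensed with in solving functional equations (see~\cite{aczel89}). J\'arai made this precise for a general class of equations. His question appears in Acz\'el's list of unsolved problems~\cite{aczel84} and is the main problem of the monograph~\cite{jarai05}.

The setting is as follows. We are given open sets $X\subseteq\R^r$, $D\subseteq X\times\R^s$ and $W\subseteq D\times(\R^m)^n$, and analytic maps $g_1,\dots,g_n:D\to X$ and $h:W\to\R^m$. Let $D_0\subseteq D$ be the open set where every $\partial g_i/\partial y$ has rank $r$. It is assumed that $D_0$ projects onto $X$. A {\em solution} is a function $f:X\to\R^m$ such that, for all $(x,y)\in D$, the right-hand side below is defined and
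\begin{equation}\label{eq}
f(x)=h\big(x,y,f(g_1(x,y)),\dots,f(g_n(x,y))\big).
\end{equation}

\medskip
\noindent
{\bf J\'arai's Problem.}
{\em Is every solution that is Lebesgue measurable, or has the Baire property, analytic?}
\medskip

J\'arai proved that such solutions are continuous, and that almost everywhere differentiable solutions are $C^\infty$. He also proved that continuous solutions are $C^\infty$ if $h$ is a sum of terms each involving only one of the $f(g_i)$, or if the following condition holds (see~\cite{jarai86,jarai94,jarai05}):
\begin{itemize}
\item[(C)]
There is a compact $C\subseteq X$ such that for every $x\in X$ there is $(x,y)\in D_0$ with all $g_i(x,y)\in C$.
\end{itemize}
This leaves two steps: from continuous to differentiable in general, and from $C^\infty$ to analytic. The second is known for special classes of equations that can be reduced to differential equations (see~\cite{pales92,jarai05}). As far as we know, both have remained open even for $r=1$.

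We approach them with an idea from model theory. Abstracting a theorem of Campana~\cite{campana81}, Moosa and Pillay~\cite{mp} call the type of a pair $(a,b)$ a {\em generating family} when $\acl(a)\cap\acl(b)=\acl(\emptyset)$. They replace $a$ and $b$ by canonical bases, so that information can be passed between them in both directions, and then pass it back and forth until they reach a point independent of the first. We will do the same with the points $x,g_1(x,y),\dots,g_n(x,y)$. No model theory is needed to read the proofs.

\begin{definition}
Suppose $g:P\to Y$ and $g':P\to Y'$ are submersions. The {\em defect} of $(g,g')$ at $p$ is the codimension of $\ker dg+\ker dg'$ in $T_pP$. We call the pair
\begin{itemize}
\item[(i)]
{\em transversal} if its defect is everywhere zero, that is, if $(g,g'):P\to Y\times Y'$ is a submersion,
\item[(ii)]
{\em generating} if no nonempty submanifold $N\subseteq P$ of positive codimension satisfies $\ker dg+\ker dg'\subseteq TN$ at each of its points, and
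\item[(iii)]
{\em parallel} if $\ker dg=\ker dg'$.
\end{itemize}
\end{definition}

Submanifolds are not required to be closed. Note that the defect is upper semicontinuous, hence locally constant on a dense open set, and that it is unchanged if both maps are pulled back along a submersion.

\begin{remark}\label{genrem}
\begin{itemize}
\item[(a)]
Transversal pairs are generating, and generating pairs remain so on open subsets of $P$.
\item[(b)]
Suppose every local analytic function on $P$ that factors through both $g$ and $g'$ is locally constant. Then $(g,g')$ is generating on a dense open set.
\item[(c)]
If $\dim Y=\dim Y'=1$, then every nonempty open set has a nonempty open subset on which $(g,g')$ is parallel or transversal.
\end{itemize}
\end{remark}

\begin{proof}
Part~(a) is immediate. For~(b), the Lie algebra generated by the local sections of $\ker dg$ and $\ker dg'$ has locally constant rank on a dense open set. By the Frobenius theorem and the hypothesis, this rank is $\dim P$. A submanifold tangent to some vector fields is tangent to their brackets, and so~(b) follows. For~(c), consider whether or not $dg\wedge dg'$ vanishes identically.
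\end{proof}

The hypothesis of~(b) is the counterpart of $\acl(a)\cap\acl(b)=\acl(\emptyset)$. The next lemma says that each step along a generating pair brings us closer to independence from the starting point. It is an analytic version of the rank computation in Lemma~1.4 of~\cite{mp}, which goes back to Lascar~\cite{lascar}.

\begin{lemma}\label{chain}
Suppose the submersions $\rho:\Xi\to Y_0$ and $\pi:\Xi\to Y$ have constant defect $e>0$, and $g:P\to Y$, $g':P\to Y'$ form a generating pair. Then, on a dense open subset of $\Xi\times_YP$, the defect of $(\rho,g')$ is less than $e$.
\end{lemma}

\begin{proof}
For $(\xi,p)\in\Xi\times_YP$ put $V_\xi=d\pi(\ker d_\xi\rho)$ and $H_{\xi,p}=(d_pg)^{-1}V_\xi$. Both have codimension $e$. The defect of $(\rho,g')$ at $(\xi,p)$ is the codimension of $dg'(H_{\xi,p})$. So it is at most $e$, with equality just when $\ker d_pg'\subseteq H_{\xi,p}$.

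Suppose equality holds near $(\xi_0,p_0)$. On the fibre of $\rho$ through $\xi_0$ the map $\pi$ has constant rank. It therefore takes a small neighbourhood of $\xi_0$ in that fibre onto a submanifold $S\subseteq Y$ whose tangent spaces are the $V_\xi$. Near $p_0$ the submanifold $N=g^{-1}(S)$ has tangent spaces $H_{\xi,p}$, and these contain both $\ker dg$ and $\ker dg'$. As $N$ has codimension $e>0$, this is a contradiction.
\end{proof}

Our main result settles the step from $C^\infty$ to analytic in general, and the whole problem for functions of one variable.

\begin{theorem}\label{main}
Let $f$ be a solution of~\eqref{eq}.
\begin{itemize}
\item[(i)]
If $f$ is $C^\infty$, or merely locally Lipschitz on a dense open set, then $f$ is analytic.
\item[(ii)]
If $f$ is measurable or has the Baire property, then $f$ is analytic in each of the following cases:
\begin{itemize}
\item[(a)] $r=1$;
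\item[(b)] every nonempty open subset of $D_0$ has a nonempty open subset on which any two of $g_1,\dots,g_n$ are parallel or generating;
\item[(c)] the $g_i$ are restrictions of affine maps;
\item[(d)] condition {\rm (C)} holds.
\end{itemize}
\end{itemize}
\end{theorem}

There is no restriction on $h$, $m$ or $n$. We do not answer J\'arai's Problem completely when $r\geq2$. By Remark~\ref{genrem}(b), in the cases that remain two of the $g_i$ have a nonconstant common factor on some open set without being parallel there; see Question~\ref{question}.

Section~\ref{classical} reviews the part of J\'arai's theory that we use. In Section~\ref{canonical} we prove two statements about canonical bases, one giving a differential equation for a smooth solution and the other allowing an equation to be read backwards. These are combined with Lemma~\ref{chain} in Section~\ref{criteria}, where Theorem~\ref{main} is proved.

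\medskip

It remains to fix some terminology. Let $\phi$ and $\psi$ be finite tuples of continuous real functions on a manifold $\Xi$. We say that $\phi$ is {\em analytic over} $\psi$ if near each $\xi_0\in\Xi$ we can write $\phi(\xi)=\Phi(\xi,\psi(\xi))$, with $\Phi$ analytic near $(\xi_0,\psi(\xi_0))$. This relation is transitive and is preserved by analytic pullback.

Now let $f_j:X_j\to\R^{m_j}$ be finitely many continuous functions on open subsets of Euclidean spaces. An {\em expansion} of $f_i$ consists of a nonempty manifold $\Xi$, a submersion $\rho:\Xi\to X_i$ called the {\em root}, and finitely many submersions $\pi_l:\Xi\to X_{j(l)}$ called the {\em leaves}, such that $f_i\circ\rho$ is analytic over the $f_{j(l)}\circ\pi_l$. It is an expansion {\em at} $u$ if $u\in\rho(\Xi)$. It is {\em transversal} if every pair $(\rho,\pi_l)$ is, and it {\em lands in} a family of sets $V_j\subseteq X_j$ if $\pi_l(\Xi)\subseteq V_{j(l)}$ for all $l$. For example, \eqref{eq} gives a transversal expansion, with $\Xi=D_0$, of any continuous solution at every point of $X$.

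If $\pi:\Xi\to X_j$ is a leaf and $\Xi'$ is an expansion of $f_j$ at some point of $\pi(\Xi)$, then $\Xi\times_{X_j}\Xi'$ is an expansion of $f_i$ in which $\pi$ is replaced by the leaves of $\Xi'$. We call this {\em grafting}. The other leaves keep their defects with respect to the root. If $\pi$ is transversal to the root then so are the new leaves, because each $\rho^{-1}(u)\times_{X_j}\Xi'\to\Xi'$ is then a submersion.

\bigskip
\section{J\'arai's regularity theorems}\label{classical}

The results of this section are, in substance, due to J\'arai~\cite{jarai86,jarai94,jarai05}. We need them for systems of expansions, and we include the short proofs.

\begin{lemma}\label{cont}
A solution of~\eqref{eq} that is measurable or has the Baire property is continuous. A solution that is locally Lipschitz, or analytic, on a dense open set is so everywhere.
\end{lemma}

\begin{proof}
Fix $x\in X$ and a small closed ball $B$ with $\{x\}\times B\subseteq D_0$, and let $x_k\to x$. For continuity it is enough, by~\eqref{eq}, to find $y\in B$ and a subsequence along which $f(g_i(x_k,y))\to f(g_i(x,y))$ for all $i$.

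If $f$ is measurable then it agrees with a continuous function off a set of small measure. For large $k$ the preimages of this set in $B$ under the submersions $g_i(x_k,\cdot)$ have uniformly small measure. So the required convergence holds in measure on $B$, and hence almost everywhere along a subsequence. If $f$ has the Baire property then its restriction to some residual set $R$ is continuous. As submersions are open, we can choose $y$ such that $g_i(x,y)$ and $g_i(x_k,y)$ lie in $R$ for all $i$ and all large $k$.

For the second statement, choose $y\in B$ with every $g_i(x,y)$ in the given dense open set, and use~\eqref{eq} near $x$ with $y$ fixed.
\end{proof}

Given a transversal expansion of $f_i$ at $u$, we can choose local coordinates $(x,y)$ on $\Xi$ with $\rho=x$, and write
\begin{equation}\label{local}
f_i(x)=\Phi\big(x,y,(f_{j(l)}(\pi_l(x,y)))_l\big)
\end{equation}
for $x$ in a small ball about $u$ and $y$ in a small ball. Let $A_l(x,y)$ be the derivative of $\Phi$ in the $l$th group of value variables, evaluated at the same point as in~\eqref{local}. Fix a smooth $\chi(y)\geq0$ of integral $1$, with compact support in the second ball. If the balls are small enough we have the following.
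\begin{itemize}
\item[($\dagger$)]
If $v$ is bounded and measurable and $B$ is $C^k$, where $k\geq0$, then the function $x\mapsto\int\chi(y)B(x,y)v(\pi_l(x,y))\,dy$ is $C^k$.
\end{itemize}
Indeed, by transversality we may use $\pi_l(x,y)$ and some of the coordinates of $y$ as variables of integration, after which $x$ no longer occurs in the argument of $v$.

\begin{lemma}\label{boot}
Suppose $f_i$ has a transversal expansion at $u$ landing in open sets on which the $f_j$ are locally Lipschitz and $C^k$, where $k\geq0$. Then $f_i$ is $C^{k+1}$ near $u$.
\end{lemma}

\begin{proof}
By~\eqref{local}, $f_i$ is Lipschitz near $u$. By Rademacher's theorem, for almost all $(x,y)$,
$$Df_i(x)=\partial_x\Phi+\sum_lA_l(x,y)\,Df_{j(l)}(\pi_l(x,y))\,\partial_x\pi_l(x,y).$$
The first term and the $A_l$ are $C^k$ functions of $(x,y)$. Integrating against $\chi$ and using~($\dagger$), we see that $Df_i$ agrees almost everywhere with a $C^k$ function.
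\end{proof}

\begin{proposition}\label{compact}
Let $K_j\subseteq X_j$ be compact sets with interiors $V_j$. Suppose that each $f_i$ has, at each point of $K_i$, a transversal expansion landing in $(V_j)$. Then each $f_i$ is $C^\infty$ on $V_i$.
\end{proposition}

\begin{proof}
Let $\omega(\delta)$ be the supremum of $|f_j(x)-f_j(x')|$ over all $j$ and all $x,x'\in K_j$ with $|x-x'|\leq\delta$. So $\omega(\delta)\to0$ as $\delta\to0$. By Lemma~\ref{boot} it suffices to show that $\omega(\delta)=O(\delta)$.

Fix $u\in K_i$ and arrange~\eqref{local} so that each leaf maps into a ball contained in $K_{j(l)}$. For $x,x'$ near $u$ with $|x-x'|\leq\delta$, the differences
$$\Delta_l=f_{j(l)}(\pi_l(x',y))-f_{j(l)}(\pi_l(x,y))$$
are $O(\omega(\delta))$, as one sees by subdividing a segment. Taylor's formula gives
$$f_i(x')-f_i(x)=\sum_lA_l(x,y)\Delta_l+O\big(\delta+\omega(\delta)^2\big).$$
Given $\epsilon>0$, approximate the continuous function $A_l$ uniformly within $\epsilon$ by a smooth $B_l$. By~($\dagger$), $\int\chi B_l\Delta_l\,dy=O(\delta)$, with a constant depending on $\epsilon$. So integrating against $\chi$ we get
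$$|f_i(x')-f_i(x)|\leq c_\epsilon\delta+c\big(\epsilon+\omega(\delta)\big)\omega(\delta),$$
where neither $c$ nor the neighbourhood of $u$ depends on $\epsilon$. Finitely many of these neighbourhoods cover the $K_i$. Hence, enlarging the constants, the same bound holds for $\omega(\delta)$ itself when $\delta$ is small. Taking $\epsilon=1/(4c)$ yields $\omega(\delta)\leq2c_\epsilon\delta$ for small $\delta$.
\end{proof}

Without compactness this argument only compares the modulus of continuity of $f$ near $x$ with that near the points $g_i(x,y)$, where it may be much worse. To close the estimate we need a way of coming back.

\bigskip
\section{Canonical bases}\label{canonical}

We start with a standard device; arguments of this kind are familiar from the model theory of analytic functions, as in~\cite{wilkie}.

\begin{lemma}\label{device}
Let $w$ and $b$ be continuous tuples on $\Xi$. Suppose that on no nonempty open set is a coordinate of $b$ analytic over $w$ and the other coordinates of $b$. If $G$ is analytic near $(\xi_0,w(\xi_0),b(\xi_0))$ and $G(\xi,w(\xi),b(\xi))=0$ near $\xi_0$, then $G(\xi,w(\xi),\beta)=0$ for all $(\xi,\beta)$ near $(\xi_0,b(\xi_0))$.
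\end{lemma}

\begin{proof}
Suppose $G$ vanishes on the graph of $(w,b)$ over an open set $U\ni\xi_0$. Then so does each $\partial G/\partial\beta_j$, since otherwise the implicit function theorem would contradict the hypothesis. By induction all $\beta$-derivatives of $G$ vanish on the graph over $U$. Now use analyticity in $\beta$ on a fixed ball about $b(\xi_0)$.
\end{proof}

Call a continuous tuple $z$ {\em free} on an open set $U$ if, for every $\xi_0\in U$, the only analytic germ $G$ at $(\xi_0,z(\xi_0))$ with $G(\xi,z(\xi))=0$ near $\xi_0$ is zero. The empty tuple is free.

\begin{lemma}\label{free}
Suppose $z$ is free on a nonempty open set $U$.
\begin{itemize}
\item[(a)]
For any continuous tuple $\phi$ on $U$ there are a subtuple $z'$ of $\phi$ and a nonempty open subset of $U$ on which $(z,z')$ is free and $\phi$ is analytic over $(z,z')$.
\item[(b)]
Suppose $\phi=\Theta(\xi,z)$ and $\psi=\Psi(\xi,z)$ near $\xi_0\in U$, with $\Theta,\Psi$ analytic. If $\partial(\Theta,\Psi)/\partial z$ and $\partial\Psi/\partial z$ have the same rank over the ring of analytic germs at $(\xi_0,z(\xi_0))$, then $\phi$ is analytic over $\psi$ on some nonempty open subset of $U$.
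\end{itemize}
\end{lemma}

\begin{proof}
For~(a), take $z'$ of least length such that $\phi$ is analytic over $(z,z')$ on some nonempty open set. Suppose $G$ vanishes on the graph of $(z,z')$ near a point of that set. By Lemma~\ref{device}, $G(\xi,z(\xi),\beta)=0$ for every nearby constant $\beta$. As $z$ is free, $G=0$.

For~(b), take a nonzero minor of $\partial\Psi/\partial z$ of largest size. By freeness it is nonzero at points of the graph of $z$ arbitrarily close to $(\xi_0,z(\xi_0))$. Near such a point the maps $(\xi,\Psi)$ and $(\xi,\Psi,\Theta)$ have the same constant rank. By the constant rank theorem $\Theta$ is there an analytic function of $(\xi,\Psi)$.
\end{proof}

The following proposition plays the role that the canonical base property plays in~\cite{mp}: it shows that the information shared between the root and the leaves is finite dimensional. As in the treatment of differential fields by Pillay and Ziegler~\cite{pz}, the proof is by linearisation. We use a standard fact about filtered rings (see Appendix~D of~\cite{htt}).

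\begin{fact}\label{char}
Let $K$ be a field with commuting derivations $\partial_1,\dots,\partial_N$, and let $\mathcal D=K[\partial_1,\dots,\partial_N]$ be the ring of differential operators, filtered by order, so that $\operatorname{gr}\mathcal D=K[\eta_1,\dots,\eta_N]$. For a finitely generated left $\mathcal D$-module $M$, the support $\Ch(M)\subseteq\operatorname{Spec}K[\eta]$ of the graded module of a good filtration is independent of the filtration. If $M'\subseteq M$ is a submodule then $\Ch(M)=\Ch(M')\cup\Ch(M/M')$. The principal symbols of the elements of a left ideal $I$ vanish on $\Ch(\mathcal D/I)$. If $\Ch(M)\subseteq\{0\}$ then $\dim_KM<\infty$.\qed
\end{fact}

\begin{proposition}\label{smooth}
Suppose $f_0$ has a transversal expansion, with root $\rho:\Xi\to X_0$, landing in open sets on which the $f_j$ are $C^\infty$. Then $f_0$ is analytic on a dense open subset of $\rho(\Xi)$.
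\end{proposition}

\begin{proof}
As $\Xi$ may be replaced by any nonempty open subset, it is enough to find one nonempty open subset of $\rho(\Xi)$ on which $f_0$ is analytic. Take coordinates $\xi=(x,y)=(\xi_1,\dots,\xi_N)$ with $\rho=x$. Put $F_0=f_0\circ\rho$ and $F_l=f_{j(l)}\circ\pi_l$ for $l\geq1$. These are all smooth. Let $\phi^k$ list their partial derivatives of order at most $k$.

By Lemma~\ref{free}(a) we find open balls $U_k$, with $\overline{U_{k+1}}\subseteq U_k$, and increasing subtuples $z^k$ of $\phi^k$, such that on $U_k$ the tuple $z^k$ is free and $\phi^k$ is analytic over it. Fix $\xi_*\in\bigcap_kU_k$. Let $A$ be the ring of germs at $\xi_*$ of functions analytic over some $\phi^k$. It is closed under the derivations $\partial_\nu=\partial/\partial\xi_\nu$. By freeness, $A$ is the increasing union of the rings of convergent power series in $\xi-\xi_*$ and $z^k-z^k(\xi_*)$. In particular $A$ is a domain, and each $a\in A$ has well-defined formal partial derivatives $a_{\xi_\nu}$ and $a_z$, where $z$ ranges over the coordinates of the $z^k$. Let $K$ be the fraction field of $A$.

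Let $M$ be the $K$-vector space with basis the symbols $dz$, and for $a\in A$ put $da=\sum_za_z\,dz$. Let $\partial_\nu$ act on $M$ by
$$\partial_\nu(c\,dz)=(\partial_\nu c)\,dz+c\,d(\partial_\nu z).$$
Applying $d$ to the identity $\partial_\nu a=a_{\xi_\nu}+\sum_za_z\partial_\nu z$ gives $d(\partial_\nu a)=\partial_\nu(da)$. The commutators of the $\partial_\nu$ on $M$ are $K$-linear and kill every $dz$, so they vanish. Thus $M$ is a left module over $\mathcal D=K[\partial_1,\dots,\partial_N]$. Since $d$ kills analytic functions of $\xi$, we have $L(da)=d(La)$ for every analytic vector field $L$.

Let $M_l$ be the submodule generated by the $da$, for $a$ a coordinate of $F_l$. Let $N_0\subseteq\operatorname{Spec}K[\eta]$ be the common zero set of the symbols of the vector fields tangent to the fibres of $\rho$. Define $N_l$ likewise from $\pi_l$. These vector fields kill the corresponding generators, so $\Ch(M_l)\subseteq N_l$ for all $l\geq0$. By transversality $N_0\cap N_l=\{0\}$ for $l\geq1$. On the other hand, $F_0$ is analytic over the other $F_l$, so the chain rule gives $M_0\subseteq\sum_{l\geq1}M_l$. By Fact~\ref{char},
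$$\Ch(M_0)\subseteq N_0\cap\bigcup_{l\geq1}N_l\subseteq\{0\},$$
and $M_0$ is finite dimensional.

Let $J^k$ list the $x$-derivatives of $f_0$ of order at most $k$, viewed as functions on $\Xi$. Their differentials lie in $M_0$. So for some $k$ the tuples $dJ^k$ and $dJ^{k+1}$ have the same $K$-span. By Lemma~\ref{free}(b), $J^{k+1}$ is analytic over $J^k$ on some nonempty open subset of $\Xi$. Fixing $y$, we obtain near some $x_0$ an analytic system
$$\frac{\partial J^k}{\partial x_\nu}=\Psi_\nu(x,J^k),\qquad\nu=1,\dots,\dim X_0.$$
For small $v$, the function $t\mapsto J^k(x_0+tv)$ therefore solves an analytic ordinary differential equation depending analytically on $v$, with fixed initial value. So $J^k(x_0+v)$, and in particular $f_0(x_0+v)$, is analytic in $v$.
\end{proof}

We now return to continuous functions. Fix submersions $g_i:P\to X_i$ for $i=0,\dots,n$, and a continuous $f_0$ on $X_0$. By a {\em presentation} of $f_0$ on a nonempty open $O\subseteq P$ we mean continuous functions $f_i:g_i(O)\to\R^{m_i}$, for $i=1,\dots,n$, such that $f_0\circ g_0$ is analytic over the $f_i\circ g_i$ on $O$. We allow $m_i=0$. The presentation is {\em canonical} if no presentation on a nonempty open subset of $O$ has smaller $\sum_im_i$. If there is a presentation on $O$ then there is a canonical one on some open subset of $O$, and canonical presentations remain canonical on smaller open sets.

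A canonical base is definable from finitely many independent realisations of its type. Here is the corresponding statement for presentations. Write $O^{[k]}_i$ for the $k$-fold fibre power of $g_i:O\to X_i$.

\begin{proposition}\label{reverse}
Suppose $f_1,\dots,f_n$ is a canonical presentation of $f_0$ on $P$. Let $0\leq i\leq n$ and let $O\subseteq P$ be nonempty and open. Then for some $k\geq1$ a nonempty open set $\Omega\subseteq O^{[k]}_i$ carries an expansion of $f_i$, with root $(p_1,\dots,p_k)\mapsto g_i(p_1)$ and with leaves $g_j(p_l)$ for $j\neq i$ and $l\leq k$.
\end{proposition}

\begin{proof}
For $i=0$ take $k=1$. Suppose $i\geq1$. For $\bar p\in O_i^{[k]}$ write $u=g_i(p_1)$, and let $w(\bar p)$ list the values $f_j(g_j(p_l))$ for $j\neq i$ and $l\leq k$. Choose $k$, a nonempty open $\Omega\subseteq O_i^{[k]}$, and a subtuple $b$ of the coordinates of $f_i$, such that $f_i(u)$ is analytic over $(w(\bar p),b(u))$ on $\Omega$ and $b$ is as short as possible. We must show that $b$ is empty.

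Fix $\bar p^*\in\Omega$, lying over $u^*$, and put $\beta^*=b(u^*)$. Near $\bar p^*$ write
$$f_i(u)=\Phi(\bar p,w(\bar p),b(u)).$$
We may assume that the $b$-coordinates of $\Phi(\bar p,w,\beta)$ are just $\beta$. Near $p_1^*$ we have $f_0\circ g_0=H(p,f_1\circ g_1,\dots,f_n\circ g_n)$ with $H$ analytic. Subtracting the two sides, write this as $R\big(p,w(p),f_i(g_i(p))\big)=0$.

On $\Omega\times_{X_i}O\subseteq O_i^{[k+1]}$ the tuples $(w(\bar p),w(p))$ and $b(u)$ satisfy the hypothesis of Lemma~\ref{device}, by the minimality of $b$. Near $(\bar p^*,p_1^*)$ the equation
$$R\big(p,w(p),\Phi(\bar p,w(\bar p),\beta)\big)=0$$
holds for $\beta=b(u)$. By the lemma it also holds there for $\beta=\beta^*$. Choose an analytic local section $u\mapsto\bar p(u)$ of $\Omega\to X_i$ through $\bar p^*$, and put
$$\tilde f_i(u)=\Phi\big(\bar p(u),w(\bar p(u)),\beta^*\big).$$
Then $\tilde f_i$ is continuous, and $R\big(p,w(p),\tilde f_i(g_i(p))\big)=0$ for all $p$ near $p_1^*$. So replacing $f_i$ by $\tilde f_i$ gives another presentation of $f_0$ near $p_1^*$. But the $b$-coordinates of $\tilde f_i$ are constant, and can be omitted. As our presentation was canonical, $b$ is empty.
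\end{proof}

\bigskip
\section{Analyticity criteria}\label{criteria}

We first treat a single equation in several unknown functions, all pairs of whose arguments are generating. Note that nothing beyond continuity is assumed of $f_1,\dots,f_n$.

\begin{proposition}\label{pexider}
Suppose $g_i:P\to X_i$, for $i=0,\dots,n$, are submersions such that $(g_i,g_j)$ is generating whenever $i\neq j$. Suppose $f_0,\dots,f_n$ are continuous and $f_0\circ g_0$ is analytic over $f_1\circ g_1,\dots,f_n\circ g_n$. Then $f_0$ is analytic on a dense open subset of $g_0(P)$.
\end{proposition}

\begin{proof}
The hypotheses pass to open subsets of $P$, so it is enough to show that $f_0$ is analytic on some nonempty open subset of $g_0(P)$. Shrinking $P$ and changing $f_1,\dots,f_n$, we may assume that the presentation is canonical, that $P$ is connected, and that $X_i=g_i(P)$. Our aim is to verify the hypothesis of Proposition~\ref{compact}.

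Let $T_i\subseteq X_i$ be the open set of points at which $f_i$ has a transversal expansion.

\begin{claim}\label{away}
Each $T_i$ is dense in $X_i$.
\end{claim}

\begin{proof}
Given a nonempty open $U\subseteq X_i$, start with the trivial expansion, in which $\Xi=U$ and the root and the only leaf are both the inclusion. We modify it repeatedly, each time shrinking $\Xi$ so that every leaf has constant defect with respect to the root.

Suppose a leaf $\pi:\Xi\to X_j$ has defect $e>0$. Apply Proposition~\ref{reverse} to $f_j$ and $O=g_j^{-1}(\pi(\Xi))$, and graft the resulting expansion $\Omega$ onto $\pi$. Each new leaf is the pullback of some $g_{j'}$, with $j'\neq j$, along one of the submersions
$$\Xi\times_{X_j}\Omega\longrightarrow\Xi\times_{X_j}P,\qquad(\xi,\bar p)\longmapsto(\xi,p_l).$$
By Lemma~\ref{chain} all the new leaves have defect less than $e$ on a dense open set. The defects of the other leaves are unchanged. Treating in turn each leaf of largest defect, we lower the largest defect. So after finitely many steps we have a transversal expansion whose root maps into $U$.
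\end{proof}

As the $g_i$ are open maps, there is $p\in P$ with $g_i(p)\in T_i$ for all $i$. Choose closed balls $K_i\subseteq T_i$ centred at the $g_i(p)$, with interiors $V_i$. Let $E_i\subseteq X_i$ be the open set of points at which $f_i$ has an expansion, not necessarily transversal, landing in $(V_j)$. The trivial expansion shows that $V_i\subseteq E_i$.

\begin{claim}\label{back}
Each $E_i$ is dense in $X_i$.
\end{claim}

\begin{proof}
Put $B_i=g_i^{-1}(X_i\setminus\overline{E_i})$, let $Z_i$ be the closure of $B_i$, and let $Z=\bigcup_iZ_i$. We must show that $Z$ is empty. Note that $p\notin Z$, and that $Z_i$ is preserved by the local flow of any vector field tangent to the fibres of $g_i$. We first show that
\begin{equation}\label{twice}
Z_i\subseteq\bigcup_{j\neq i}Z_j.
\end{equation}
If not, then $B_i\setminus\bigcup_{j\neq i}Z_j$ is a nonempty open set. Each $g_j^{-1}(E_j)$ with $j\neq i$ is dense in it. So it has a nonempty open subset $O$ with $g_j(O)\subseteq E_j$ for all $j\neq i$. By Proposition~\ref{reverse}, $f_i$ has an expansion at some point of $g_i(O)$ landing in $(E_j)$. Grafting onto each leaf, we obtain an expansion at that point landing in $(V_j)$. So $g_i(O)$ meets $E_i$, contradicting $O\subseteq B_i$. This proves~\eqref{twice}.

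Suppose $Z\neq\emptyset$. As $P$ is connected, the boundary $\partial Z$ is nonempty. Choose $q\in\partial Z$ for which $I=\{i:q\in Z_i\}$ is as small as possible, and put $Q=P\setminus\bigcup_{i\notin I}Z_i$. Then $Q$ is an open neighbourhood of $q$, and by minimality $\partial Z\cap Q\subseteq Z_i$ for every $i\in I$. By~\eqref{twice}, $I$ has at least two elements.

Let $i\in I$, and let $L$ be a local vector field in $Q$ tangent to the fibres of $g_i$. An integral curve of $L$ meeting both $Z$ and its complement would meet $\partial Z\cap Q\subseteq Z_i$, and would then lie entirely in $Z_i$. That is impossible. So the local flow of $L$ preserves $Z\cap Q$, and hence $\partial Z\cap Q$.

Now let $N$ be a submanifold of largest dimension contained in $\partial Z\cap Q$. It has positive codimension, since the boundary of a closed set has no interior. Every $L$ as above is tangent to $N$, as otherwise its flow would sweep out a submanifold of $\partial Z\cap Q$ of larger dimension. So $\ker dg_i\subseteq TN$ along $N$ for all $i\in I$. This contradicts the assumption that any two of the $g_i$ form a generating pair.
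\end{proof}

Let $u\in K_i$, and take a transversal expansion of $f_i$ at $u$. Its leaves restrict to submersions on the fibre of the root over $u$. By Claim~\ref{back} there is therefore a point $\xi$ of this fibre with $\pi_l(\xi)\in E_{j(l)}$ for all $l$. Graft onto each leaf an expansion at $\pi_l(\xi)$ landing in $(V_j)$. The result is an expansion of $f_i$ at $u$ landing in $(V_j)$, and it is still transversal.

By Proposition~\ref{compact} each $f_j$ is $C^\infty$ on $V_j$. Applying Proposition~\ref{smooth} to one of the expansions of $f_0$ just constructed completes the proof.
\end{proof}

Two affine maps may well have a common factor without being parallel. The next lemma reduces the affine case to Proposition~\ref{pexider} nonetheless, by the classical method of counting parameters on a grid.

\begin{lemma}\label{affine}
Suppose $f$ is a continuous solution of~\eqref{eq} and the $g_i$ are affine. Then for every nonempty open $U\subseteq X$ there is an expansion of $f$, with root mapping into $U$, in which the root and the leaves are pairwise transversal.
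\end{lemma}

\begin{proof}
By the rank condition there are linear maps $e_i:\R^r\to\R^r\times\R^s$ such that $e_i(v)$ has first component $v$ and is killed by the linear part of $g_i$. Fix an integer $N>nm$. For $a\in\{1,\dots,N\}^n$ put
$$p_a=(x,y)+\sum_{i=1}^na_ie_i(v_i),\qquad x_a=x+\sum_{i=1}^na_iv_i.$$
Let $\Xi$ be the nonempty open set of those $(x,y,v_1,\dots,v_n)$ for which all $p_a\in D$ and all $x_a\in U$. The maps $x_a$ are pairwise transversal submersions on $\Xi$.

The point $g_i(p_a)$ does not depend on $a_i$. So by~\eqref{eq} all the $f(x_a)$ are analytic over a single tuple of at most $nmN^{n-1}$ continuous real functions. By Lemma~\ref{free}(a), after shrinking $\Xi$, we have $f(x_a)=\Theta_a(\xi,z)$ with $\Theta_a$ analytic and $z$ free of length less than $N^n$. Order the $N^n$ indices $a$. The ranks of the matrices of germs $\partial(\Theta_{a'}:a'\leq a)/\partial z$, at a fixed point of the graph, are bounded by the length of $z$. Hence for some $a$ the rows coming from $\Theta_a$ do not increase the rank. By Lemma~\ref{free}(b), $f(x_a)$ is analytic over $(f(x_{a'}):a'<a)$ on a nonempty open set. This is the required expansion.
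\end{proof}

\subsection{Proof of Theorem~\ref{main}}
For~(i), Lemma~\ref{cont} shows that $f$ is locally Lipschitz on all of $X$. Equation~\eqref{eq} is a transversal expansion at every point, so $f$ is $C^\infty$ by repeated use of Lemma~\ref{boot}. By Proposition~\ref{smooth} it is analytic on a dense open set, and hence everywhere by Lemma~\ref{cont}.

For~(ii), Lemma~\ref{cont} tells us that $f$ is continuous, and that it suffices to prove analyticity somewhere in each nonempty open $U\subseteq X$.

Case~(a) is contained in case~(b), by Remark~\ref{genrem}. In case~(b), choose a nonempty open $P\subseteq D_0$ lying over $U$ on which any two of $g_1,\dots,g_n$ are parallel or generating. If $g_i$ and $g_j$ are parallel then, after shrinking $P$, we have $g_j=\theta\circ g_i$ for an analytic map $\theta$, so that $f\circ g_j=(f\circ\theta)\circ g_i$. We may thus keep one $g_i$ from each parallel class, and collect the corresponding terms into a single continuous vector-valued function of $g_i$. The projection $g_0(x,y)=x$ is transversal to every $g_i$, by the definition of $D_0$. So Proposition~\ref{pexider} applies.

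Case~(c) follows from Lemma~\ref{affine} and Proposition~\ref{pexider}.

In case~(d), let $K\subseteq X$ be a compact set whose interior $V$ contains $C$. At every point of $X$, equation~\eqref{eq} restricts to a transversal expansion landing in $V$. By Proposition~\ref{compact}, $f$ is $C^\infty$ on $V$, and hence on $X$. Now apply~(i).
\qed

\medskip

A positive answer to the following would settle the remaining cases of J\'arai's Problem. Proposition~\ref{smooth} gives one when the $f_i$ are smooth.

\begin{question}\label{question}
Does Proposition~\ref{pexider} hold if one assumes only that $(g_0,g_i)$ is transversal for each $i\geq1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{aczel84}
J.~Acz\'el.
\newblock Some unsolved problems in the theory of functional equations, II.
\newblock {\em Aequationes Mathematicae}, 26:255--260, 1984.

\bibitem{aczel89}
J.~Acz\'el.
\newblock The state of the second part of Hilbert's fifth problem.
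\newblock {\em Bulletin of the American Mathematical Society}, 20:153--163, 1989.

\bibitem{campana81}
F.~Campana.
\newblock Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact.
\newblock {\em Inventiones Mathematicae}, 63:187--223, 1981.

\bibitem{htt}
R.~Hotta, K.~Takeuchi, and T.~Tanisaki.
\newblock {\em $D$-Modules, Perverse Sheaves, and Representation Theory}, volume 236 of {\em Progress in Mathematics}.
\newblock Birkh\"auser, 2008.

\bibitem{jarai86}
A.~J\'arai.
\newblock On regular solutions of functional equations.
\newblock {\em Aequationes Mathematicae}, 30:21--54, 1986.

\bibitem{jarai94}
A.~J\'arai.
\newblock On Lipschitz property of solutions of functional equations.
\newblock {\em Aequationes Mathematicae}, 47:69--78, 1994.

\bibitem{jarai05}
A.~J\'arai.
\newblock {\em Regularity Properties of Functional Equations in Several Variables}.
\newblock Springer, New York, 2005.

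\bibitem{lascar}
D.~Lascar.
\newblock Sous groupes d'automorphismes d'une structure satur\'ee.
\newblock In {\em Logic Colloquium '82}, pages 123--134. North-Holland, 1984.

\bibitem{mp}
R.~Moosa and A.~Pillay.
\newblock On canonical bases and internality criteria.
\newblock {\em Illinois Journal of Mathematics}, 52(3):901--917, 2008. Numbering refers to the preprint of May 2007.

\bibitem{pales92}
Zs.~P\'ales.
\newblock On reduction of linear two variable functional equations to differential equations without substitutions.
\newblock {\em Aequationes Mathematicae}, 43:236--247, 1992.

\bibitem{pz}
A.~Pillay and M.~Ziegler.
\newblock Jet spaces of varieties over differential and difference fields.
\newblock {\em Selecta Mathematica}, 9:579--599, 2003.

\bibitem{wilkie}
A.~J. Wilkie.
\newblock Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function.
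\newblock {\em Journal of the American Mathematical Society}, 9:1051--1094, 1996.

\end{thebibliography}

\end{document}
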